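\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corox}[thmx]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\an}{\mathrm{an}}
\newcommand{\temp}{\mathrm{temp}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\sO}{\mathscr O}
\newcommand{\sT}{\mathscr T}
\newcommand{\sG}{\mathscr G}
\newcommand{\sU}{\mathscr U}
\newcommand{\mZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The tempered fundamental group of a special variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

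\begin{abstract}
Let $K$ be a complete, algebraically closed, non-Archimedean field of characteristic zero, with any residue characteristic. Morrow and Rosso showed that a ruled surface over $K$ of irregularity at most one has virtually abelian tempered fundamental group. We extend this to all smooth projective varieties that are special in the sense of Campana, and we compute the group up to finite index. The proof takes two inputs from complex geometry: the existence of good minimal models and the complex abelianity theorem. Both are established in dimension at most three and were announced in general in 2026. Independently of these inputs, we treat varieties with numerically trivial canonical class. We also extend the Morrow--Rosso classification of $K$-analytically special subvarieties of semi-abelian varieties to proper generically finite covers.
\end{abstract}
\maketitle

\section{\bf Introduction}

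A compact Riemann surface has genus at most one exactly when its fundamental group is abelian. In higher dimension, the role of these curves is played by Campana's special varieties \cite{Cam}, and his abelianity conjecture predicts that their fundamental groups are virtually abelian. A proof over $\mathbb C$ has recently been given by OpenAI \cite{OAIab}.

Morrow and Rosso \cite{MR} began the study of these questions over a non-Archimedean field $K$. They call a variety $X$ \emph{$K$-analytically special} if there is a Zariski dense analytic map $\sU\to X^\an$, where $\sU$ is the complement of an analytic subset of codimension at least two in a connected algebraic group. They conjecture that Andr\'e's tempered fundamental group $\pi_1^\temp(X^\an)$ is then virtually abelian, for $X$ smooth and projective. They prove two classification theorems. A closed subvariety of a semi-abelian variety is $K$-analytically special exactly when it is a translate of a semi-abelian subvariety \cite[Theorem B]{MR}. For a surface of negative Kodaira dimension, being special, being $K$-analytically special, and having virtually abelian $\pi_1^\temp$ are equivalent \cite[Theorem D]{MR}.

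The complex theorem controls the finite quotients of $\pi_1^\temp(X^\an)$. But this group surjects onto the topological fundamental group $\Gamma(X)$ of the Berkovich space, and a priori $\Gamma(X)$ could be infinite without having any non-trivial finite quotient. In residue characteristic zero one can study it through complex degenerations and their minimal models; see for instance \cite{BF,KX}. These methods are not available in mixed characteristic, which is the case of main interest here.

\subsection*{Main contributions}
Our first theorem uses the following two statements about complex varieties.
\begin{itemize}
\item[(G)] Let $Y$ be smooth and projective, and let $\Delta$ be a $\mathbb Q$-divisor with simple normal crossing support and coefficients in $[0,1)$. If $K_Y+\Delta$ is pseudo-effective, then $(Y,\Delta)$ has a good minimal model.
\item[(F)] A special projective manifold has virtually abelian fundamental group.
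\end{itemize}
In dimension at most three, see \cite{KMM} and \cite{CC}. In general they rest on the preprints \cite{OAIabund} and \cite{OAIab}, which we use as black boxes. A reader who prefers not to rely on these should regard (G) and (F), in dimensions at most $\dim X$, as hypotheses of Theorem \ref{A}.

\begin{thmx}\label{A}
Let $X/K$ be a smooth projective special variety. Then $\pi_1^\temp(X^\an)$ is virtually abelian. More precisely, $X$ has a connected finite \'etale cover $X'$ whose Albanese map $X'\to A$ induces an isomorphism
\[
\pi_1^\temp(X'^{\,\an})\xrightarrow{\ \sim\ }\pi_1^\temp(A^\an)\cong \mZ^t\times\widehat{\mZ}^{\,2q-t},
\]
where $q=\dim A$ and $t$ is the toric rank of the reduction of $A$.
\end{thmx}

The proofs of Theorems \ref{B}, \ref{C} and \ref{D} use neither (G) nor (F).

\begin{thmx}\label{B}
Let $X/K$ be a smooth projective variety.
\begin{enumerate}
\item If $\Gamma(X)$ is infinite, then there is a line bundle $M$ with $H^0(X,\Sym^k\Omega^1_X\otimes M)\neq0$ for infinitely many $k$.
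\item If $K_X\equiv0$, then the conclusion of Theorem \ref{A} holds. In particular, the Berkovich space of an algebraically simply connected Calabi--Yau or hyperk\"ahler variety is simply connected.
\end{enumerate}
\end{thmx}

Next, we allow arbitrary ramification in \cite[Theorem B]{MR}, which is the case of a closed immersion in the following statement.

\begin{thmx}\label{C}
Let $a\colon X\to G$ be a proper morphism from a variety to a semi-abelian variety over $K$, generically finite onto its image. Then $X$ is $K$-analytically special if and only if the normalization of $a(X)$ in $K(X)$ is a semi-abelian variety. For $X$ smooth and projective, this holds if and only if $X$ is special.
\end{thmx}

\begin{thmx}\label{D}
Let $X/K$ be smooth, projective and $K$-analytically special. Then $X$ is special in each of the following cases:
\begin{enumerate}
\item the map $\sU\to X^\an$ is submersive at some point;
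\item Campana's core of $X$ has dimension at most one;
\item $X$ has maximal Albanese dimension.
\end{enumerate}
\end{thmx}

Together with Theorem \ref{A}, this gives the abelianity conjecture of Morrow and Rosso in these three cases. We do not prove their conjecture in full; see Section \ref{sec:remains}. For surfaces, where (G) and (F) are classical, we obtain the following.

\begin{corox}\label{E}
A smooth projective surface over $K$ which is not of general type is special if and only if its tempered fundamental group is virtually abelian. Both conditions hold if it is $K$-analytically special.
\end{corox}

\subsection*{Preparatory results}
There are three steps towards Theorem \ref{A}. First, we find a line bundle whose sections separate the sheets of every topological covering (Proposition \ref{interp}).

Second, we need a substitute for the homotopy sequence of a fibration, since $\Gamma(X_y)$ changes with the reduction type of the smooth fiber $X_y$. We show that the images of these groups in $\Gamma(X)$ are all commensurable with one normal subgroup (Proposition \ref{homotopy}).

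Third, we expand sections along the diagonal in a covering of $X\times X$, and show that their leading terms are symmetric differentials on the orbifold base of a fibration (Proposition \ref{leading}).

Constructing sections on infinite coverings is a basic technique in Koll\'ar's work on Shafarevich maps \cite{Kol}. Comparing them with formal sections along a compact subvariety is the method of Napier and Ramachandran \cite{NR}. Formal neighborhoods of the diagonal along a positive foliation appear in \cite{BM,CP}. Theorem \ref{C} is modeled on the complex theorem of Noguchi, Winkelmann and Yamanoi \cite{NWY}, and we follow the outline of their proof.

\subsection*{Organization}
Sections \ref{sec:sections}--\ref{sec:diagonal} carry out the three steps above. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:tempered}, and the remaining results in Section \ref{sec:analytic}.

\subsection*{Conventions}
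The field $K$ is algebraically closed, of characteristic zero, and complete for a non-trivial non-Archimedean absolute value. Its valuation ring is $K^\circ$. Varieties are integral. Any finite collection of algebraic data is defined over a subfield of $K$ abstractly isomorphic to $\mathbb C$, so we may apply results of complex algebraic geometry.

Analytic spaces are Berkovich spaces \cite{Ber}. We use GAGA, the identity principle on connected smooth spaces, and the extension theorems of Riemann, Hartogs and Levi \cite{Lut}. In particular, removing a proper closed analytic subset does not disconnect a smooth space.

For $X$ smooth and projective, $X^\an$ is compact and locally contractible \cite{Ber99}, so $\Gamma(X)$ is finitely generated. Let $X_i$ run through the pointed connected finite \'etale Galois covers of $X$, and let $\widetilde X_i$ be the universal topological covering of $X_i^\an$. Then \cite[III.2.1]{And}
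\begin{equation}\label{eq:temp}
\pi_1^\temp(X^\an)=\varprojlim\nolimits_i\operatorname{Aut}(\widetilde X_i/X^\an).
\end{equation}

\section{\bf Sections of line bundles on topological coverings}\label{sec:sections}

In this section, $X$ is a smooth projective variety. A line bundle and its pullbacks are denoted by the same letter.

\begin{prop}\label{interp}
For every $x\in X(K)$ there is a line bundle $L$ on $X$ with the following property. For every topological covering $X'\to X^\an$ and every finite set $S$ of points above $x$, the evaluation map $H^0(X',L)\to\bigoplus_S L_x$ is surjective.
\end{prop}

We say that such an $L$ \emph{interpolates at $x$}.

\begin{proof}
Cover $X^\an$ by finitely many strictly affinoid domains $U_i$ over which the universal covering splits. Every covering $X'$ is then described by transition permutations that are constant on the connected components of the $U_i\cap U_j$. By Raynaud's theory \cite{BL}, an admissible blow-up of a projective model gives a flat projective model $\mathscr X$ over $K^\circ$ on which the $U_i$ and all these components are preimages of open subsets of the special fiber. The reduction map is surjective. Hence the transition permutations define a Zariski locally constant sheaf of sets $\mathscr S$ on the special fiber.

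Fix $\varpi\in K$ with $0<|\varpi|<1$ and an ample line bundle $\mathscr L$ on $\mathscr X$. Put $\mathscr X_n=\mathscr X\otimes K^\circ/\varpi^n$. For a sheaf $\mathscr F$ on $\mathscr X_n$, write $\mathscr F[\mathscr S]=\mathscr F\otimes_\mZ\mZ[\mathscr S]$. We claim that for every coherent $\mathscr F$ on $\mathscr X_1$ there is an $m_0$, independent of $\mathscr S$, such that
\[
H^1(\mathscr X_1,\mathscr F[\mathscr S]\otimes\mathscr L^m)=0\qquad(m\geq m_0).
\]
Finitely presented $K^\circ$-algebras are coherent, so Serre's vanishing theorem holds on $\mathscr X_1$ with its usual proof. Choose finitely generated ideals defining the irreducible components of $\mathscr X_1$. Their product is nilpotent. Thus $\mathscr F$ has a finite filtration whose quotients are coherent and are each supported on one component. A locally constant sheaf on an irreducible space is constant. For each such quotient, twisting by $\mathscr S$ therefore gives a direct sum of copies of it. Cohomology commutes with direct sums, and the claim follows.

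Apply the claim to the structure sheaf and to the ideal of the section defined by $x$, and let $L$ be the generic fiber of the resulting $\mathscr L^m$. The second vanishing gives, for each $x'\in S$, a section of $\mathscr L^m[\mathscr S]$ on $\mathscr X_1$ whose value at $x$ is the basis vector indexed by $x'$. By the first vanishing and flatness, it lifts compatibly to all $\mathscr X_n$. The limit is a section of $L$ on $X'$. The matrix of values of these sections on $S$ is the identity modulo $\varpi$, so it is invertible.
\end{proof}

\begin{corollary}\label{finiteindex}
If $Z\to X$ is a surjective morphism of smooth projective varieties, then the image of $\Gamma(Z)$ has finite index in $\Gamma(X)$. If the fibers are connected, the image is $\Gamma(X)$.
\end{corollary}

\begin{proof}
Let $X'$ be the connected covering defined by the image. Then $Z^\an$ lifts to $X'$, and the lift is submersive somewhere. So $H^0(X',L)$ embeds in the finite-dimensional space $H^0(Z,L)$, and $X'$ is finite by Proposition \ref{interp}. For the second assertion, a proper surjection with connected fibers pulls connected coverings back to connected coverings.
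\end{proof}

\section{\bf A homotopy sequence up to commensurability}\label{sec:homotopy}

In this section, we compare the fundamental groups of the fibers of a morphism. A \emph{fibration} is a surjective morphism $f\colon X\to Y$ with connected fibers, where $X$ is smooth and projective and $Y$ is normal and projective. Let $Y^\circ$ be the locus where $Y$ is smooth and over which $f$ is smooth.

Fix a quotient $Q$ of $\Gamma(X)$. For $y\in Y^\circ(K)$, let $Q_y\subset Q$ be the image of $\Gamma(X_y)$, which is defined up to conjugacy.

\begin{definition}
Sections $s_1,\dots,s_r$ of $L$ on a connected topological covering $X'$ are \emph{independent along $f$} if their Taylor expansions along the fiber of $f$ are linearly independent at some $K$-point of $X'$ lying over $Y^\circ$.
\end{definition}

This means that some $r\times r$ minor of their relative jets does not vanish identically. The preimage of $Y^\circ$ in $X'$ is connected. So if independence holds, then every non-empty open subset of $X'$ contains a point where it holds.

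\begin{lemma}\label{rank}
Let $y\in Y^\circ(K)$, and let $L$ interpolate at a point $x\in X_y(K)$. If no $r+1$ sections of $L$ on $X'$ are independent along $f$, then every component of the preimage of $X_y$ in $X'$ has degree at most $r$ over $X_y$.
\end{lemma}

\begin{proof}
If a component contains $r+1$ points above $x$, there are $r+1$ sections whose restrictions to it are linearly independent. By the identity principle, so are their Taylor expansions on it.
\end{proof}

\begin{prop}\label{homotopy}
There is a normal subgroup of $Q$ which is commensurable with $Q_y$ for every $y\in Y^\circ(K)$. Moreover, for all $y$ in an analytic neighborhood of a given $y_0\in Y^\circ(K)$, the group $Q_y$ is conjugate to a subgroup of $Q_{y_0}$.
\end{prop}

\begin{proof}
Let $H=Q_{y_0}$, and let $X'$ be the covering with fiber $Q/H$. It has a section over the compact set $X_{y_0}^\an$, hence over a neighborhood of this set. As $f$ is proper, the neighborhood contains $f^{-1}(V)$ for some open $V\ni y_0$. This proves the second assertion.

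Let $L$ be any line bundle and put $r=\max_{y\in Y^\circ(K)}h^0(X_y,L)$. The image of the section over $f^{-1}(V)$ is open in $X'$ and is a union of copies of fibers of $f$. Hence no $r+1$ sections of $L$ on $X'$ are independent along $f$. By Lemma \ref{rank}, for each $y$ the orbits of $Q_y$ on $Q/H$ have bounded size.

For $y=y_0$, this says that the indices $[H:H\cap gHg^{-1}]$ are bounded as $g$ ranges over $Q$. By the theorem of Schlichting and Bergman--Lenstra \cite{BLen}, such a subgroup is commensurable with a normal subgroup. For arbitrary $y$, we get $[Q_y:Q_y\cap H]<\infty$. Exchanging $y$ and $y_0$ shows that $Q_y$ and $H$ are commensurable.
\end{proof}

We write $Q_f$ for this commensurability class. By Corollary \ref{finiteindex}, it is unchanged when $f$ is replaced by a higher birational model, so it is also defined for rational fibrations.

\section{\bf Expansions along the diagonal}\label{sec:diagonal}

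In this section, we relate infinite coverings to orbifold symmetric differentials.

\subsection{Set-up}
Let $f\colon X\to Y$ be a fibration, and let $\Delta=\sum_D(1-1/m_D)D$, where the integers $m_D\geq1$ are indexed by the prime divisors of $Y$ and almost all equal $1$. We say that $f$ \emph{realizes} $\Delta$ if every $D$ is dominated by a prime divisor of $X$ having multiplicity $m_D$ in $f^*D$. Assume this from now on.

Let $\pi\colon\widetilde Y\to Y$ be a finite normal Galois cover whose ramification index over each $D$ is divisible by $m_D$. Take coordinates $y_1,\dots,y_n$ at a general point of $D=\{y_1=0\}$. The orbifold tangent sheaf $\sT$ is the reflexive sheaf on $\widetilde Y$ generated, at the divisors over $D$, by
\[
y_1^{1-1/m_D}\partial_1,\ \partial_2,\dots,\partial_n.
\]
Here a fractional power of $y_1$ stands for any function with that order of vanishing.

Let $g\colon Y\dashrightarrow B$ be a rational map such that $h=g\circ f$ is a fibration, and let $\sT_g\subset\sT$ be the saturated subsheaf killed by $dg$. We call $\sT_g$ \emph{positive} if, for every Weil divisor $\Theta$ on $\widetilde Y$,
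\[
\Hom(\Sym^k\sT_g,\sO(\Theta))=0\qquad\text{for all }k\gg0.
\]

Let $Q$ be a quotient of $\Gamma(X)$, and \emph{assume that $Q_f$ is finite}. The two projections give a surjection $\Gamma(X\times X)\to Q\times Q$. Let $\sG$ be the connected covering of $(X\times X)^\an$ defined by the action $(a,b)\cdot q=aqb^{-1}$ on $Q$. The diagonal lifts to $\sG$ through $q=1$.

Fix a line bundle $L$ on $X\times X$. Let $V$ be the space of germs of sections of $L$ along the preimage of $X\times_YX$ in $\sG$. By GAGA, each $s\in V$ is algebraic on every infinitesimal neighborhood of the lifted diagonal.

Choose a dense open $X_0\subset X$ with the following properties: it lies over $Y^\circ$ and $B^\circ$, the map $g$ is smooth on $f(X_0)$, there are relative \'etale coordinates $y$ for $Y/B$ and $w$ for $X/Y$, and $L$ is trivial near the diagonal of $X_0$. Let $y',w'$ be these coordinates on the second factor, and put $u=y'-y$ and $v=w'-w$. On $X\times_BX$, a section $s\in V$ has an expansion
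\[
s=\sum_{\alpha,\beta}s_{\alpha\beta}\,u^\alpha v^\beta,\qquad s_{\alpha\beta}\in\sO(X_0).
\]
Let $V^k\subset V$ be the subspace where $s_{\alpha\beta}=0$ for all $|\alpha|<k$.

\begin{prop}\label{leading}
There are an integer $N$ and a Weil divisor $\Theta$ on $\widetilde Y$ such that, for all $k\geq 0$,
\[
\dim V^k/V^{k+1}\leq N\dim\Hom(\Sym^k\sT_g,\sO(\Theta)).
\]
\end{prop}

\begin{proof}
Let $s\in V^k\setminus V^{k+1}$. Among its non-zero terms with $|\alpha|=k$, let $j$ be the least value of $|\beta|$. The terms of bidegree $(k,j)$ form a rational section $\sigma\ne0$ of
\[
\Sym^kf^*\Omega^1_{Y/B}\otimes\Sym^j\Omega^1_{X/Y}\otimes L|_X,
\]
where $L|_X$ is the restriction to the diagonal. It does not depend on the coordinates or on the trivialization. We will bound $j$, and then bound the poles of $\sigma$.

\smallskip
\emph{Step 1: $j$ is bounded independently of $s$ and $k$.}
Let $e=\dim X-\dim Y$; we may assume $e\geq1$. By Proposition \ref{homotopy}, there are an integer $\delta$ and a non-empty analytic open subset of $Y^\circ$ on which $|Q_y|\leq\delta$. The $K$-points of $X$ above it are Zariski dense. So we can choose $x\in X_0(K)$ with $\sigma(x)\neq0$ and $|Q_{f(x)}|\leq\delta$.

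Let $C\subset\sG$ be the component of the preimage of $\{x\}\times X_{f(x)}$ through the lifted point $(x,x)$. It is a finite \'etale cover of $X_{f(x)}$ of degree at most $\delta$. Its conormal bundle in the preimage of $\{x\}\times X_{h(x)}$ is trivial, with basis $du$. By the identity principle, the restriction of $s$ to this preimage vanishes to order $k$ along all of $C$. Some coefficient of its leading term is a non-zero section of $L|_C$ with multiplicity $j$ at $(x,x)$. For a very ample divisor $H$ on $X$, it follows that
\[
j\leq\delta\,\bigl(L|_{\{x\}\times X}\cdot H^{e-1}\cdot X_{f(x)}\bigr).
\]
The right side does not depend on $x$. We may therefore fix $j$ in the rest of the proof.

\smallskip
\emph{Step 2: regularity on $X$.}
Let $E\subset X$ be a prime divisor. Let $\xi_1,\dots,\xi_k$ be vector fields killed by $dh$, and $\eta_1,\dots,\eta_j$ vector fields killed by $df$, all regular at the generic point of $E$. Let them act on the second factor of $X\times X$, in a trivialization of $L$ near that point of the diagonal. The expansion of $s$ shows that
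\[
(\eta_1\cdots\eta_j\,\xi_1\cdots\xi_k\,s)|_X
\]
is a non-zero constant multiple of $\sigma(\xi_1,\dots,\xi_k;\eta_1,\dots,\eta_j)$. Hence the latter is regular at $E$.

Let $T_{X/Y}\subset T_X$ be the saturated subsheaf killed by $df$. Embed the torsion-free sheaf $\mathscr Hom(\Sym^jT_{X/Y},L|_X)$ in $M^{\oplus r}$, for a line bundle $M$. We have shown that $\sigma(\xi_1,\dots,\xi_k)$ is a section of $M^{\oplus r}$ regular at $E$.

The generic fiber $X_\eta$ of $f$ is smooth, so rational vector fields on $Y$ lift locally on it. Thus $\sigma$ is a $K(Y)$-linear map from $\Sym^k(\ker dg)$ to $H^0(X_\eta,M^{\oplus r})$. Fix a basis $b_1,\dots,b_{N_0}$ of the latter space, and write
\[
\sigma=\sum_l\tau_l\,b_l,\qquad \tau_l\colon\Sym^k(\ker dg)\to K(Y).
\]

\smallskip
\emph{Step 3: an Izumi-type estimate.}
For each $D$, choose $E$ over $D$ with multiplicity $m=m_D$. We claim that there are integers $c_D$, almost all zero, such that for all $a_l\in K(Y)$,
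\begin{equation}\label{eq:izumi}
\min_l\ord_Da_l\geq\frac1m\ord_E\Bigl(\sum a_lb_l\Bigr)-c_D.
\end{equation}
Work over the discrete valuation ring $\sO_{Y,D}$, and let $\sum m_iE_i$ be the special fiber. For almost all $D$, this fiber is integral and the $b_l$ form a basis of the lattice of regular sections, so $c_D=0$ works. The case $e=0$ is also clear.

In general, it suffices to bound the orders $n_i=\ord_{E_i}b$ of a regular section $b$ of $M$ that is not divisible by the uniformizer. We have $n_i<m_i$ for some $i$. For every $l$, the line bundle $M(-\sum n_iE_i)$ has a non-zero section on $E_l$. Taking degrees with respect to an ample divisor gives
\[
\sum_{i\neq l}n_i\deg(E_i|_{E_l})\leq\deg(M|_{E_l})-n_l\deg(E_l|_{E_l}).
\]
So a bound for $n_l$ gives a bound for $n_i$ whenever $E_i$ meets $E_l$. The special fiber is connected, and \eqref{eq:izumi} follows.

\smallskip
\emph{Step 4: regularity on the orbifold.}
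Put $\lambda_1=1-1/m$ and $\lambda_i=0$ for $i>1$. Then the $\epsilon_i=y_1^{\lambda_i}\partial_i$ generate $\sT$ over $D$. Let $I$ index a Pl\"ucker coordinate of least order of $\ker dg$ in the basis $(\epsilon_i)$. There is a basis of $\ker dg$ over $K(Y)$ of the form
\[
e_i=\partial_i+\sum_{l\notin I}a_{il}\partial_l\qquad(i\in I).
\]
By Cramer's rule, $y_1^{\lambda_i}e_i-\epsilon_i$ is a combination of the $\epsilon_l$, $l\notin I$, with regular coefficients. So the $y_1^{\lambda_i}e_i$ form a basis of $\sT_g$ over $D$.

Let $t$ be a uniformizer at $E$. The forms $t^{1-m}dy_1,dy_2,\dots,dy_n$ are part of a basis of $\Omega^1_X$ at the generic point of $E$. Hence each $t^{m\lambda_i}e_i$ lifts to a vector field that is regular there, and this lift is killed by $dh$. For a monomial $e^\alpha$ of degree $k$, Step 2 gives $\ord_E\sigma(e^\alpha)\geq-m\sum\alpha_i\lambda_i$. By \eqref{eq:izumi},
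\[
\ord_D\tau_l(e^\alpha)\geq-\sum\alpha_i\lambda_i-c_D.
\]
This says that $\tau_l\in\Hom(\Sym^k\sT_g,\sO(\Theta))$, where $\Theta=\pi^*\sum c_DD$.

Enlarge $N_0$ and $\Theta$ so that they work for each of the finitely many $j$. Filtering $V^k/V^{k+1}$ by $j$, we have embedded each graded piece in $N_0$ copies of this $\Hom$ space.
\end{proof}

\subsection{Two applications}

\begin{corollary}\label{positive}
If $Q_f$ is finite and $\sT_g$ is positive, then $Q_{g\circ f}$ is finite.
\end{corollary}

\begin{proof}
Choose a general $x\in X(K)$ and a line bundle $L$ interpolating at $(x,x)$. We may take $X_0$ to contain $x$. By Proposition \ref{leading}, $V/\bigcap_kV^k$ is finite-dimensional.

Let $C\subset\sG$ be the component of the preimage of $\{x\}\times X_{h(x)}$ through the lifted point $(x,x)$. It has degree $|Q_{h(x)}|$. A global section whose germ lies in $\bigcap_kV^k$ vanishes on $C$, by the identity principle. So $H^0(\sG,L)$ has finite-dimensional image in $H^0(C,L)$. By interpolation, $C$ has finite degree.
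\end{proof}

\begin{corollary}\label{abelian}
Let $f\colon X\to A$ be a fibration onto an abelian variety which realizes $\Delta=0$. If $Q_f$ is finite, then $Q$ is virtually abelian.
\end{corollary}

\begin{proof}
We may assume $n=\dim A>0$. Take $B$ to be a point and $\pi$ the identity. Consider the fibration
\[
d\colon X\times X\to A,\qquad d(x,x')=f(x')-f(x).
\]
Fix a smooth fiber $W$ of $d$, and let $L$ interpolate at a point of $W$. As $T_A$ is trivial, Proposition \ref{leading} gives a constant $c$ with
\begin{equation}\label{eq:growth}
\dim V/V^k\leq c\binom{k+n-1}{n}\qquad\text{for all }k.
\end{equation}
Let $s_1,\dots,s_r\in H^0(\sG,L)$ be independent along $d$. We show that $r\leq c$.

Take $x\in X_0(K)$. Choose an open polydisc in $\sG$ around the lifted point $(x,x)$, with coordinates $(t,z)$, where $t$ is the pullback by $d$ of a system of coordinates at $0\in A$. By independence, there are monomials $P_1,\dots,P_r$ in the $\partial/\partial z_i$ such that $w=\det(P_ls_i)$ is not zero. Let $k_0$ be the order of $w$ in the variables $t$.

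Let $\mathfrak m$ be the maximal ideal of $\sO_{A,0}$. For $\phi_1,\dots,\phi_r\in\sO_{A,0}$, put $s=\sum(d^*\phi_i)s_i\in V$. Suppose that $s\in V^{k+k_0}$. The functions $u$ and $t$ generate the same ideal at $(x,x)$, so $s$ has order at least $k+k_0$ in $t$. The same is then true of each $P_ls=\sum\phi_i(t)P_ls_i$. By Cramer's rule it is true of each $w\phi_i$, and hence $\phi_i\in\mathfrak m^k$. Therefore
\[
r\binom{k+n-1}{n}=r\dim\sO_{A,0}/\mathfrak m^k\leq\dim V/V^{k+k_0}.
\]
Letting $k\to\infty$ and using \eqref{eq:growth} gives $r\leq c$.

By Lemma \ref{rank}, the image $H$ of $\Gamma(W)$ in $Q\times Q$ has finite orbits on $Q$. The stabilizer of $1$ thus has finite index in $H$. It has the form $\{(q,q):q\in Q_1\}$. The first projection $W\to X$ is surjective, so $Q_1$ has finite index in $Q$ by Corollary \ref{finiteindex}. The orbits of $Q_1$ acting on $Q$ by conjugation are finite, so every centralizer in $Q$ has finite index. Since $Q$ is finitely generated, its center has finite index.
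\end{proof}

\section{\bf The tempered fundamental group of a special variety}\label{sec:tempered}

In this section, we prove Theorems \ref{A} and \ref{B}. A smooth projective variety $X$ is \emph{special} if it has no Bogomolov sheaf, that is, no rank one subsheaf of $\Omega^p_X$ with Iitaka dimension $p>0$. We use three facts from \cite{Cam}.
\begin{itemize}
\item Specialness is preserved by birational maps and finite \'etale covers.
\item The Albanese map of a special variety is surjective.
\item If $X$ is special, every rational fibration of $X$ with positive-dimensional base has a birational model $f\colon X'\to Y$ such that $Y$ is smooth, the orbifold divisor $\Delta_f$ has simple normal crossing support, and $K_Y+\Delta_f$ is not big.
\end{itemize}
Here $\Delta_f$ is defined by taking $m_D$ to be the least multiplicity of a component of $f^*D$ dominating $D$. In particular, $f$ realizes $\Delta_f$.

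\begin{prop}\label{CY}
Let $f\colon X\to F$ be a fibration realizing $\Delta$, where $(F,\Delta)$ is klt and $K_F+\Delta\sim_{\mathbb Q}0$. If $Q$ is a quotient of $\Gamma(X)$ with $Q_f$ finite, then $Q$ is virtually abelian.
\end{prop}

\begin{proof}
The index one cover of $(F,\Delta)$ has ramification index $m_D$ over each $D$. It has canonical singularities and trivial canonical class. By \cite[Corollary 3.6]{GKP}, it has a further cover $A\times P$, \'etale in codimension one, where $A$ is an abelian variety and $P$ has canonical singularities, trivial canonical class and augmented irregularity zero.

By a theorem of H\"oring and Peternell \cite{HP}, extended by Gachet \cite{Gac}, the reflexive cotangent sheaf of such a $P$ is not pseudo-effective. In particular, for $H$ ample, $H^0(P,\Sym^{[k]}\Omega^1_P\otimes H)=0$ for $k\gg0$. So the relative tangent sheaf of $A\times P\to A$ is positive.

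Let $Z$ be a resolution of the main component of $X\times_F(A\times P)$. By Abhyankar's lemma, the fibration $Z\to A\times P$ realizes the zero divisor. Hence so does $Z\to A$. The image $Q'$ of $\Gamma(Z)$ has finite index in $Q$, by Corollary \ref{finiteindex}. A general fiber of $Z\to A\times P$ maps to a smooth fiber of $f$, so it has finite image in $Q'$. By Corollary \ref{positive}, a general fiber of $Z\to A$ also has finite image. By Corollary \ref{abelian}, $Q'$ is virtually abelian.
\end{proof}

\begin{theorem}\label{polycyclic}
Assume \textup{(G)} in dimensions at most $\dim X$. If $X$ is special, then $\Gamma(X)$ is virtually polycyclic.
\end{theorem}

\begin{proof}
Put $\Gamma=\Gamma(X)$. Consider the rational fibrations $f\colon X\dashrightarrow Y$ for which $\Gamma_f$ is virtually polycyclic. The identity is one of them. Choose one with $\dim Y$ minimal, and suppose that $\dim Y>0$.

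By Proposition \ref{homotopy}, $\Gamma_f$ is represented by a normal subgroup $N$. Put $Q=\Gamma/N$, so that $Q_f$ is finite. We will find a rational fibration $g\colon Y\dashrightarrow B$ with $\dim B<\dim Y$ and $Q_{g\circ f}$ virtually abelian. Then $\Gamma_{g\circ f}$ is an extension of a finitely generated virtually abelian group by a subgroup of $N$. It is therefore virtually polycyclic, contradicting minimality.

We may freely blow up $X$, keeping the group $Q$. Choose a model on which $Y$ is smooth, $\Delta=\Delta_f$ has simple normal crossing support, and $K_Y+\Delta$ is not big.

\smallskip
\emph{Case 1: $K_Y+\Delta$ is not pseudo-effective.}
By \cite{BDPP}, there is a movable curve class $\alpha$ with $(K_Y+\Delta)\cdot\alpha<0$. Let $\pi$ be a Kawamata cover adapted to $\Delta$. The maximal destabilizing subsheaf $\mathscr F\subset\sT$ with respect to $\pi^*\alpha$ is Galois invariant and has slope $\mu>0$. By Campana and P\u aun \cite[Theorem 1.4]{CP}, such a subsheaf comes from a foliation on $Y$ with algebraic leaves. Thus $\mathscr F=\sT_g$ for a rational fibration $g\colon Y\dashrightarrow B$ with $\dim B<\dim Y$.

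Reflexive symmetric powers preserve semistability with respect to movable classes (see \cite[\S2]{CP}). So $\Sym^{[k]}\mathscr F$ is semistable of slope $k\mu$, and $\sT_g$ is positive. After blowing up $X$ to make $g\circ f$ a morphism, Corollary \ref{positive} shows that $Q_{g\circ f}$ is finite.

\smallskip
\emph{Case 2: $K_Y+\Delta$ is pseudo-effective.}
By (G), there is a birational contraction to a klt pair $(Y',\Delta')$ with $K_{Y'}+\Delta'$ semiample and not big. Let $g\colon Y'\to B$ be the associated morphism with connected fibers. Every prime divisor of $Y'$ is a divisor of $Y$. So after blowing up $X$, we have a fibration $X\to Y'$ realizing $\Delta'$.

For general $b\in B(K)$, the fiber $F=Y'_b$ gives a klt pair $(F,\Delta'|_F)$ with $K_F+\Delta'|_F\sim_{\mathbb Q}0$. The fibration $X_b\to F$ realizes $\Delta'|_F$. Indeed, $F$ meets any given subset of codimension two in codimension at least two. Moreover, by generic smoothness, the finitely many relevant divisors of $X$ and $Y'$ have reduced restrictions to $X_b$ and $F$. Proposition \ref{CY} now shows that the image of $\Gamma(X_b)$ in $Q$ is virtually abelian.
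\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By (F), after replacing $X$ by a finite \'etale cover, we may assume that its complex fundamental group is free abelian. The Albanese map $X\to A$ is then surjective and induces an isomorphism on $\pi_1^\et$. Let $A_i$ run through the connected finite \'etale covers of $A$, and put $X_i=X\times_AA_i$.

Each $X_i$ is special, so $\Gamma(X_i)$ is virtually polycyclic by Theorem \ref{polycyclic}. Hence each group in \eqref{eq:temp} is virtually polycyclic, and in particular residually finite. Its finite quotients correspond to finite \'etale covers of $X$. Therefore $\pi_1^\temp(X^\an)$ embeds in $\pi_1^\et(X)=\pi_1^\et(A)$. It follows that $\pi_1^\temp(X^\an)$ and all the $\Gamma(X_i)$ are abelian, and that the map to $\pi_1^\temp(A^\an)$ is injective.

The image of $\Gamma(X_i)\to\Gamma(A_i)$ has finite index by Corollary \ref{finiteindex}. It is everything, since the \'etale fundamental groups agree. We claim that the kernel is finite.

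A homomorphism $\chi\colon\Gamma(X_i)\to\mZ_\ell$ gives a character of $\pi_1^\et(X_i)=\pi_1^\et(A_i)$. Above any $z\in A_i^\an$ there is a point of $X_i^\an$ whose residue field is finite over $\mathscr H(z)$. So $\chi$ vanishes on an open subgroup of the absolute Galois group of $\mathscr H(z)$. As $\mZ_\ell$ is torsion-free, it vanishes on the whole group. The finite covers of $A_i$ defined by $\chi$ thus split at every point, and so they are topological. Hence $\chi$ factors through $\Gamma(A_i)$. Since $\Gamma(X_i)$ is finitely generated and abelian, the claim follows.

The map $\pi_1^\temp(X^\an)\to\pi_1^\temp(A^\an)$ is therefore an injective inverse limit of surjections with finite kernels. Such a map is an isomorphism of topological groups. The tempered fundamental group of an abelian variety is computed in \cite{Lep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
For (1), apply Corollary \ref{positive} with $f$ the identity, $\Delta=0$, and $B$ a point.

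For (2), the Beauville--Bogomolov decomposition shows that $K_X$ is torsion and that the complex fundamental group is virtually abelian. It also shows that the finite \'etale covers of $X$ have surjective Albanese maps. Proposition \ref{CY}, applied to the identity of each such cover, replaces Theorem \ref{polycyclic} in the preceding proof.
\end{proof}

\section{\bf $K$-analytically special varieties}\label{sec:analytic}

In this section, we prove Theorems \ref{C} and \ref{D}. Throughout, $H$ is a connected algebraic group and $\sU=H^\an\setminus\Sigma$, where $\Sigma$ is closed analytic of codimension at least two. We begin with a form of the logarithmic derivative lemma.

\begin{lemma}\label{invariant}
Let $\overline Y$ be smooth and projective, let $D$ be a simple normal crossing divisor, and let $\varphi\colon\sU\to(\overline Y\setminus D)^\an$ be analytic. For every $\omega\in H^0(\overline Y,\Omega^1(\log D)^{\otimes m})$, the tensor $\varphi^*\omega$ is left-invariant.
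\end{lemma}

\begin{proof}
Let $c$ be a coefficient of $\varphi^*\omega$ with respect to a basis $(\xi_i)$ of left-invariant vector fields. It extends to $H^\an$. Fix a closed polydisc around the identity, with Gauss point $\zeta$. The Cauchy inequalities give a constant $C$ with $|\xi_iF|\leq C|F|$ at $\zeta$, for every analytic germ $F$. By invariance, the same holds at each translate $h\zeta$ with $h\in H(K)$. These points lie in $\sU$.

Cover $\overline Y^\an$ by finitely many compact sets on which $\omega$ is a finite sum of tensors $d\log F_1\otimes\cdots\otimes d\log F_m$ with bounded coefficients, the $F_i$ being invertible off $D$. It follows that $|c(h\zeta)|$ is bounded independently of $h$. Since $|c(h)|\leq|c(h\zeta)|$, the function $c$ is bounded. By Liouville's theorem, it is constant.
\end{proof}

\subsection{Covers of semi-abelian varieties}
We recall some Nevanlinna theory on $\Gm^\an$. For a discrete multiset $S\subset K^\times$, a meromorphic function $F$, and $r\geq1$, put
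\[
N_S(r)=\sum_{z\in S}\bigl(\log r-\bigl|\log|z|\bigr|\bigr)^+,\qquad
T_F(r)=N_{\{F=\infty\}}(r)+\log^+|F|_r+\log^+|F|_{1/r}.
\]
Here $|\cdot|_r$ is the absolute value at the Gauss point $\zeta_r$ of radius $r$. For analytic $F\neq0$, Jensen's formula reads $N_{\{F=0\}}(r)=\log|F|_r+\log|F|_{1/r}+O(1)$. Consequently, the meromorphic functions with $T_F=O(N_S+1)$ form a field. If $S$ is empty, this field is $K$.

\begin{prop}\label{Gm}
Let $Y$ be a smooth variety of logarithmic general type with $n=\dim Y>0$. Let $a\colon Y\to G$ be a morphism to a semi-abelian variety, generically finite onto its image. Then no analytic map $\varphi\colon\Gm^\an\to Y^\an$ is Zariski dense.
\end{prop}

\begin{proof}
Suppose that $\varphi$ is dense, and put $\psi=a\circ\varphi$. By Lemma \ref{invariant}, the map $z\mapsto\psi(\lambda z)-\psi(z)$ has zero derivative for every $\lambda\in K^\times$. So after a translation, $\psi$ is a homomorphism. Replacing $G$ by the Zariski closure of its image, we may assume that $a$ is dominant.

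The map $\psi$ carries $z\,d/dz$ to an invariant vector field $\xi$. Any closed subscheme of an equivariant compactification whose ideal is stable under $\xi$ is $G$-invariant, because its stabilizer contains the image of $\psi$.

Choose a reduced divisor $B\subset G$ outside which $a$ is finite \'etale. Choose a smooth projective equivariant compactification $\overline G$ in which $\overline B$ contains no $G$-orbit. It suffices to refine the normal fan of the Newton polytope of $B$ on the generic toric fiber.

Let $b$ be a local equation of $\overline B$. The ideal $(b,\xi b,\xi^2b,\dots)$ is $\xi$-stable, so it is the unit ideal. Thus $b,\xi b,\dots,\xi^kb$ generate the unit ideal, for some fixed $k$. This has two consequences. First, the multiplicities of $\psi^*B$ are at most $k$. Second, since $|zF'|_r\leq|F|_r$ for meromorphic $F$, all the points $\psi(\zeta_r)$ lie in one compact subset of $(\overline G\setminus\overline B)^\an$.

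Let $\omega$ be an invariant volume form on $G$, and let $R\subset Y$ be the divisor of $a^*\omega$. There is a closed subset $Z\subset G$ of codimension at least two with
\[
\varphi^{-1}(R)\subset S:=\psi^{-1}(Z).
\]
Indeed, $\xi$ is not everywhere tangent to any component of $B$. So outside a suitable $Z$, the divisor $B$ is smooth and transverse to $\xi$, while along $R$ the image of $da$ is tangent to $B$. The curve $\varphi$ cannot pass through such a point of $R$.

Let $s$ be a logarithmic $m$-canonical form on $Y$, and put $F=s/(a^*\omega)^m$. This function is regular on the normalization of $\overline G\setminus\overline B$ in $K(Y)$, since $a^*\omega$ has a simple pole along each boundary divisor there. Hence $|F\circ\varphi|_r$ is bounded for $0<r<\infty$. The poles of $F$ on $Y$ are bounded by $mR$, and so by a multiple of $a^*B$. Thus the poles of $F\circ\varphi$ lie in $S$ and have bounded order. Such functions generate $K(Y)$, so
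\[
T_{F\circ\varphi}=O(N_S+1)\qquad\text{for every }F\in K(Y).
\]
In particular $S\neq\emptyset$. Therefore $n\geq2$ and $N_S(r)\to\infty$.

Embed $\overline G$ in projective space, and write $\psi=[\psi_0:\cdots:\psi_l]$ with analytic functions having no common zero. Applying the last estimate to the $\psi_i/\psi_0$ gives
\[
T(r):=\log\max_i|\psi_i|_r+\log\max_i|\psi_i|_{1/r}\leq CN_S(r)+O(1).
\]
Each translate of $Z$ imposes $O(m^{n-2})$ conditions on forms of degree $m$, uniformly in the translate. So there is $c>0$ such that, for $m$ large, any $e=\lfloor cm^2\rfloor$ translates lie in a hypersurface of degree $m$ not containing $\overline G$.

As $S$ is countable, we can choose $\lambda_1,\dots,\lambda_e$ of absolute value one with the sets $\lambda_iS$ disjoint. Take a hypersurface as above containing the $Z+\psi(\lambda_i)$. Jensen's formula gives
\[
eN_S(r)\leq mT(r)+O(1)\leq CmN_S(r)+O(1).
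\]
Letting $r\to\infty$ yields $\lfloor cm^2\rfloor\leq Cm$, which fails for large $m$.
\end{proof}

\begin{prop}\label{notspecial}
Let $Y$ be a positive-dimensional variety whose resolution is of logarithmic general type. If $Y$ has a morphism to a semi-abelian variety that is generically finite onto its image, then $Y$ is not $K$-analytically special.
\end{prop}

\begin{proof}
A positive-dimensional subvariety through a very general point of $Y$ satisfies the same hypotheses as $Y$. Applying Proposition \ref{Gm} to its resolution, we see that no non-constant analytic map from $\Gm$ passes through a very general point. The same then holds for maps from $\mathbb G_a$.

Suppose that $\varphi\colon\sU\to Y^\an$ is Zariski dense. Let $H_1\subset H$ be a subgroup isomorphic to $\Gm$ or $\mathbb G_a$. The space $\Sigma\times H_1^\an$ is a countable union of affinoids of dimension less than $\dim H$. The image of each in $H^\an$ is compact and contains no Gauss point of a polydisc. So the $h\in H(K)$ for which $hH_1$ meets $\Sigma$ form a meager set. By Baire's theorem, for a dense set of $h$, the coset $hH_1$ lies in $\sU$ and $\varphi(h)$ is very general. The map $\varphi$ is constant on these cosets. Hence it is killed by the Lie algebra of $H_1$.

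These Lie algebras span that of the maximal connected affine subgroup $H_{\rm aff}$. The functions in $\varphi^*K(Y)$ extend meromorphically to $H^\an$ and are $H_{\rm aff}$-invariant. So they descend to the abelian variety $A=H/H_{\rm aff}$, where they are rational. Thus $\varphi$ factors through a dominant rational map $A\dashrightarrow Y$. The preimage of each divisor of $A$ meets $\sU$, so this map is a morphism to $Y$ in codimension one. It lifts in codimension one to a resolution of $Y$. Logarithmic pluricanonical forms therefore pull back to regular, hence invariant, tensors on $A$. Their ratios are then constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
A dense map from $\sU$ lifts to the normalization, so we may assume that $X$ is normal. Let $X^\nu$ be the normalization of $a(X)$ in $K(X)$. Then $X\to X^\nu$ is proper and birational, so it is an isomorphism over the complement of a closed subset of codimension at least two. This proves that $X$ is $K$-analytically special if $X^\nu$ is semi-abelian. If moreover $X$ is smooth and projective, it is birational to an abelian variety, hence special.

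Suppose that $X^\nu$ is not semi-abelian. By Kawamata \cite[Theorems 26 and 27]{Kaw}, a finite \'etale cover of $X^\nu$ maps onto a positive-dimensional variety $Y$ of logarithmic general type which is finite over a subvariety of a semi-abelian variety. In the projective case, this shows that $X$ is not special. Being $K$-analytically special passes to images under dominant morphisms, and to connected finite \'etale covers \cite[\S6]{MR}; the proof of the latter fact does not use properness. So Proposition \ref{notspecial} shows that $X$ is not $K$-analytically special.
\end{proof}

\subsection{Comparison with specialness}

\begin{proof}[Proof of Theorem \ref{D}]
Case (3) is part of Theorem \ref{C}. In the other cases, suppose that $\mathscr L\subset\Omega^p_X$ is a Bogomolov sheaf. Choose sections $s_0,s_1$ of a power of $\mathscr L$ with non-constant ratio, and let $\varphi\colon\sU\to X^\an$ be the given map.

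In case (1), clearly $\varphi^*s_0\neq0$. In case (2), take the Bogomolov sheaf of the core. It is generically spanned by $dF$ for a non-constant rational function $F$. Since $F\circ\varphi$ is non-constant, again $\varphi^*s_0\neq0$.

By Lemma \ref{invariant}, both $\varphi^*s_0$ and $\varphi^*s_1$ are invariant. So $(s_1/s_0)\circ\varphi$ is constant, contradicting Zariski density.
\end{proof}

\begin{proof}[Proof of Corollary \ref{E}]
The core of a surface not of general type has dimension at most one. In view of Theorems \ref{A} and \ref{D}, it remains to show that $\pi_1^\temp$ is not virtually abelian when the surface is not special. In that case a finite \'etale cover maps onto a curve of genus at least two \cite[\S3]{Cam}. So $\pi_1^\et$ is not virtually abelian. Neither is $\pi_1^\temp$, which has dense image in it.
\end{proof}

\section{\bf What remains of the abelianity conjecture}\label{sec:remains}

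By Theorem \ref{A}, the abelianity conjecture of \cite{MR} would follow if every $K$-analytically special smooth projective variety were special. We have proved this implication only in the cases of Theorem \ref{D}. In general it contains the non-Archimedean Green--Griffiths statement that no analytic map from $\Gm$ to a variety of general type is Zariski dense, and the methods of this paper do not give that statement.

\end{document}
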